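# Mirror Principle in Higher Genus without the Linear Sigma Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the higher genus mirror principle of Lian, Liu and Yau [12]. The collapsing map is replaced by a fiber integral, and the uniqueness theorem for linked Euler series by an explicit recursion. Independently, we construct the collapsing map from the Cayley–Hamilton theorem.

## 1. Some Background

Mirror principle studies intersection numbers of multiplicative classes on moduli spaces of stable maps to a projective manifold $X$. Lian, Liu and Yau developed it in genus zero in [9][10][11], and in every genus in [12]. The main result of [12] has two parts. First, a gluing sequence satisfies a quadratic identity, and its generating function $A(t)$ is an Euler series (Theorem 2.5 and Corollary 2.7 there). Second, on a balloon manifold and under a positivity condition, $A(t)$ can be reconstructed genus by genus from linking values and finitely many degrees (Theorem 2.11 there and the remark after it). We prove both parts, as Theorems 2.3 and 2.6 below.

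The proof in [12] embeds $X$ in a product of projective spaces, maps the graph space to a linear sigma model, and applies functorial localization. For rational tails this collapsing map is treated in [4][9]; see also [2][15][16]. When curves of higher genus are collapsed, its regularity is proved in [12] by an argument of J. Li using determinants of perfect complexes. Reconstruction is then deduced from a uniqueness theorem in [11]. We know of no other proof in higher genus.

Our proof uses none of these steps. The linear sigma model serves only to supply a divisor class with prescribed restrictions to the fixed loci, and we write such a class down directly (Lemma 2.2). For reconstruction, we compute all the poles of $A(t)$ at a fixed point and apply partial fractions. The resulting formula needs only the *genus zero* linking values. For completeness, the last subsection gives an elementary proof of the collapsing lemma, on which nothing else depends.

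Several ideas come from earlier work. Lemma 2.1 and the quadratic identity are proved essentially as in [12]. A K-theoretic analogue of the class in Lemma 2.2 is used by Okounkov for quasimaps [14, §8.1]. In genus zero, Lemma 2.4 is Givental's recursion [4]; the point here is that it holds unchanged in every genus. Separating exponentials, as in Lemma 2.5, is the device behind the uniqueness lemmas of [4][9], and the genus zero conclusion is a form of Zinger's regularity property [17]. The norms in the last subsection are those underlying Deligne's pairing [3], and Step 3 there is a form of Weil reciprocity.

## 2. Higher Genus

We first fix notation and list the standard facts used. The first subsection proves the Euler series property, the second proves reconstruction, and the third constructs the collapsing map.

1. $X$ is a complex projective $n$-fold with an action of a torus $T$, possibly trivial. The group $\mathbf C^\times$ acts on $\mathbf P^1$ with tangent weight $\alpha$ at $0$, and $G=\mathbf C^\times\times T$. Chow groups are equivariant, with scalars extended to a commutative $A_T^*(pt)$-algebra $K$. Denominators involving $\alpha$ are expanded in $\alpha^{-1}$. A bar denotes the substitution $\alpha\mapsto-\alpha$.

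2. Write $D=(g,k;d)$, $O=(0,0;0)$, and
$$M_D=M_{g,k}((d,1),X\times\mathbf P^1).$$
A point of $M_D$ is a marked curve $C$ with maps $f:C\to X$ and $u:C\to\mathbf P^1$. The map $u$ is an isomorphism on one component $C_0$ and contracts the others. Forgetting $u$ gives $\pi:M_D\to M_{g,k}(d,X)$.

3. Let $F_D\subset M_D$ be the locus where $f$ contracts $C_0$, and all other components and all marked points lie over $\infty$. Then $F_D=M_{g,k+1}(d,X)$, the last point being the point of attachment to $C_0$. The exceptions are $D=O$ and $D=(0,1;0)$, where nothing is attached and $F_D=X$. Put $\rho=\pi|_{F_D}$, and let $e:F_D\to X$ record the point $f(C_0)$.

4. The $\mathbf C^\times$-fixed loci of $M_D$ are
$$F_{D_1,D_2}=F_{D_1}\times_XF_{D_2},\qquad D_1+D_2=D,$$
where $D_j=(g_j,k_j;d_j)$. Here a curve $C_1$ of type $D_1$ lies over $0$, and a curve $C_2$ of type $D_2$ lies over $\infty$. Each splitting occurs $\binom{k}{k_1}$ times, once for each distribution of the marked points. We write $i$ for the inclusion in $M_D$, $p_0,p_\infty$ for the two projections, and $e$ for the map to $X$.

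5. Let $\psi$ be the cotangent class at the last point of $M_{g,k+1}(d,X)$. Put
$$\Lambda_g(w)=\sum_j w^{g-j}c_j\big(H^1(C,\mathcal O)\big),\qquad \tau_D(w)=\frac{\Lambda_g(w)}{w(w-\psi)}.$$
In the exceptional cases put $\tau_O=1$ and $\tau_{(0,1;0)}=1/w$. The class $c_1(L_D)$ of [12] is $-\psi$. We form $\Lambda_g$ from $H^1(C,\mathcal O)$ rather than its dual, since this is the bundle that occurs in the obstruction space.

6. We use *virtual localization* [6]. On a moduli space $M$ of stable maps with a torus action,
$$[M]^{vir}=\sum_F i_*\frac{[F]^{vir}}{e(N_F)},$$
summed over the fixed loci. The class $[F]^{vir}$ and the virtual normal bundle $N_F$ come from the fixed and moving parts of the virtual tangent space. That space is $R\Gamma$ of the pulled back tangent bundle, plus deformations, minus infinitesimal automorphisms of the marked curve. We also use the *splitting property* [1][8]: the virtual class of a space of pairs of stable maps glued at a point is $\Delta^!$ of the product of the virtual classes, where $\Delta$ is the diagonal of $X$.

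**Lemma 2.1.** *On $F=F_{D_1,D_2}$ we have*
$$[F]^{vir}=\Delta^!\big([F_{D_1}]^{vir}\times[F_{D_2}]^{vir}\big),\qquad \frac1{e_G(N_F)}=p_0^*\tau_{D_1}(\alpha)\cdot p_\infty^*\tau_{D_2}(-\alpha).$$

Proof: The group $\mathbf C^\times$ acts trivially on $C_1$, $C_2$ and $X$. Since $C_0$ is rational and contracted by $f$,
$$R\Gamma(C,f^*TX)=R\Gamma(C_1,f^*TX)+R\Gamma(C_2,f^*TX)-e^*TX.$$
Together with the deformations and automorphisms of the pointed curves $C_1,C_2$, this is the fixed part. It is the virtual tangent space of the fiber product, which gives the first formula.

Next, $H^0(C,u^*T\mathbf P^1)$ is the space of vector fields on $C_0$. Those vanishing at the special points cancel against automorphisms. This leaves the tangent line at each of $0,\infty$ that is a special point, of weight $w=\alpha$ or $w=-\alpha$ respectively. If a curve $C_j$ is attached there, we also have the smoothing of the node, with Euler class $w-\psi$, and the obstruction space $H^1(C_j,\mathcal O)\otimes w$, with Euler class $\Lambda_{g_j}(w)$. $\square$

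### 2.1. Gluing sequences

Fix an invertible class $\Omega\in A_T^*(X)$. Classes $b_D\in A_T^*(M_{g,k}(d,X))$ form an *$\Omega$-gluing sequence* if, on every fixed locus,
$$e^*\Omega\cdot i^*\pi^*b_D=p_0^*\rho^*b_{D_1}\cdot p_\infty^*\rho^*b_{D_2}.\tag{2.1}$$
When $d=0$ and $2g-2+k\le0$, the space $M_{g,k}(d,X)$ does not exist. Then $\pi^*b_D$ stands for a given class on $M_D$ whose restriction $\rho^*b_D$ to $F_D$ does not involve $\alpha$. In particular $\pi^*b_O=\Omega$.

The examples in [12] are the following, and their products. Let $b$ be a multiplicative class.

- For a concave bundle $V$, take $b_D=b(-R\Gamma(C,f^*V))$, with $\Omega=b(V)^{-1}$.
- Take $b_D=b(H^1(C,\mathcal O))$, with $\Omega=1$.
- For a class $\phi$ on $X$, take $b_D=\prod_j ev_j^*\phi$, with $\Omega=1$.

In the first two cases (2.1) follows from the normalization sequence of $C$, and in the third it is immediate.

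Choose equivariant divisor classes $H=(H_1,\dots,H_m)$ lifting a basis of the divisor classes modulo numerical equivalence. Write $d\cdot\zeta=\sum_j\langle H_j,d\rangle\zeta_j$. Define
$$A_D=e_*\big(\rho^*b_D\,\tau_D(-\alpha)\cap[F_D]^{vir}\big),$$
$$A_d=\sum_{g,k}A_D\,\frac{\nu^g\mu^k}{k!},\qquad A(t)=e^{-H\cdot t/\alpha}\sum_dA_d\,e^{d\cdot t}.$$
One calls $A(t)$ an *Euler series* if, for every $d$,
$$\sum_{d_1+d_2=d}\int_X\Omega^{-1}\,\overline{A_{d_1}}\,A_{d_2}\,e^{(H+d_1\alpha)\cdot\zeta}\ \in\ K[\alpha][[\nu,\mu,\zeta]].\tag{2.2}$$
The factor $1/k!$ is not written in [12]. It accounts for the distributions of the marked points, and is needed already for $X=pt$ and $b_D=1$, where the genus zero part of $A_0$ is $e^{-\mu/\alpha}$.

The next lemma takes the place of the linear sigma model.

**Lemma 2.2.** *There are classes $\kappa_1,\dots,\kappa_m\in A_G^1(M_D)$ such that, on every $F_{D_1,D_2}$,*
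$$i^*\kappa_j=e^*H_j+\langle H_j,d_1\rangle\,\alpha.$$

Proof: Let $\eta$ be the equivariant class of the point $0\in\mathbf P^1$. Then $\eta|_0=\alpha$, $\eta|_\infty=0$ and $\int_{\mathbf P^1}\eta=1$. Let $\varpi$ be the projection from the universal curve to $M_D$, and put
$$\kappa_j=\varpi_*(f^*H_j\cdot u^*\eta).$$
Since $\varpi$ is flat and proper, this commutes with restriction to $F_{D_1,D_2}$. There the universal curve is $C_1\cup C_0\cup C_2$, and the fiber integral is a sum of three terms. On $C_1$ we have $u^*\eta=\alpha$, which gives $\langle H_j,d_1\rangle\alpha$. On $C_0$ we have $f^*H_j=e^*H_j$, which gives $e^*H_j$. On $C_2$ we have $u^*\eta=0$. $\square$

**Theorem 2.3.** *Let $b_D$ be an $\Omega$-gluing sequence on any projective $T$-manifold $X$.*

*(i) For each fixed locus $F=F_{D_1,D_2}$,*
$$\Omega\cdot e_*\left(\frac{i^*\pi^*b_D\cap[F]^{vir}}{e_G(N_F)}\right)=\overline{A_{D_1}}\cdot A_{D_2}.$$

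*(ii) $A(t)$ is an Euler series.*

Proof: By (2.1) and Lemma 2.1, the left side of (i) is
$$e_*\Delta^!\Big(\big(\rho^*b_{D_1}\tau_{D_1}(\alpha)\cap[F_{D_1}]^{vir}\big)\times\big(\rho^*b_{D_2}\tau_{D_2}(-\alpha)\cap[F_{D_2}]^{vir}\big)\Big).$$
Since $e_*\Delta^!=\Delta^*(e\times e)_*$, this is the right side.

Now localize on $M_D$. By (i) and Lemma 2.2,
$$\int_{[M_D]^{vir}}\pi^*b_D\,e^{\kappa\cdot\zeta}=\sum_{D_1+D_2=D}\binom{k}{k_1}\int_X\Omega^{-1}\,\overline{A_{D_1}}\,A_{D_2}\,e^{(H+d_1\alpha)\cdot\zeta}.$$
The left side lies in $K[\alpha][[\zeta]]$, because $M_D$ is proper. Multiplying by $\nu^g\mu^k/k!$ and summing over $g,k$ gives (2.2). $\square$

### 2.2. Reconstruction

In this subsection $K$ is a field containing $A_T^*(pt)$, and $X$ is a balloon manifold. As in [10, §2.3] and [13, §2], this means that $X^T$ is finite, the weights of each $T_pX$ are pairwise linearly independent, and the values $H(p)$, $p\in X^T$, are distinct. Here $B(p)$ denotes the restriction of a class $B$ to $p$.

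Each weight $\lambda$ of $T_pX$ is tangent to a unique invariant $\mathbf P^1$, the *balloon* $pq$, whose weight at its other fixed point $q$ is $-\lambda$. There are no other irreducible invariant curves [5]. For $\delta\ge1$, the *linking values* are
$$Lk_g(pq,\delta)=\operatorname{Res}_{\alpha=\lambda/\delta}A_{(g,0;\delta[pq])}(p).$$
We write $D-\delta[pq]=(g,k;d-\delta[pq])$, and set $A_D=0$ if $d$ is neither effective nor zero.

**Lemma 2.4.** *Each $A_D(p)$ is a rational function of $\alpha$. Its nonzero poles are simple and lie among the points $\omega=\lambda/\delta$, where $\lambda$ is the weight at $p$ of a balloon $pq$. At such a point $A_{D-\delta[pq]}(q)$ is regular, and*
$$\operatorname{Res}_{\alpha=\omega}A_D(p)=\frac{Lk_0(pq,\delta)}{\Omega(q)}\;A_{D-\delta[pq]}(q)\Big|_{\alpha=\omega}.\tag{2.3}$$

Proof: The two exceptional values of $D$ are trivial. For the others, $T$-localization on $F_D$ gives
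$$A_D(p)=e_T(T_pX)\sum_\Gamma\int_{[\Gamma]^{vir}}\frac{\rho^*b_D\;\Lambda_g(-\alpha)}{\alpha(\alpha+\psi)\,e_T(N_\Gamma)}.\tag{2.4}$$
Here $\Gamma$ runs over the fixed components on which the last marked point $x$ maps to $p$.

If the component of the curve through $x$ is contracted, then $\psi$ is nilpotent on $\Gamma$, and the only possible pole is $\alpha=0$. Otherwise that component is a $\delta$-fold cover $E$ of a balloon $pq$, totally ramified at $x$ and at a point $y$ over $q$. Then $\psi=-\omega$ with $\omega=\lambda/\delta$, and the only possible nonzero pole is a simple one at $\omega$. This proves the assertion about poles.

By pairwise independence, $\omega$ determines $pq$ and $\delta$. Also, $\omega$ is not a positive multiple of a weight at $q$, since $-\lambda$ is one of those weights. So every term of (2.4) at the point $q$ is regular at $\omega$.

Put $D'=D-\delta[pq]$. Write the curves contributing to the pole at $\omega$ as $E\cup_yC'$. This identifies the contributing components with the products $\Gamma=\Gamma_E\times\Gamma'$. Here $\Gamma_E$ is the fixed point $(E,x)$ of $M_{0,1}(\delta[pq],X)$, and $\Gamma'$ runs over the fixed components of $F_{D'}$ over $q$. The normalization sequence at $y$ gives
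$$N_\Gamma=N_{\Gamma_E}+N_{\Gamma'}-T_qX+T_yE+T_yE\otimes T_yC'.$$
The term $T_yE$ appears because automorphisms of $E$ must now fix $y$, and the last term smooths the node. Their Euler classes are $-\omega$ and $-\omega-\psi'$, where $\psi'$ is the class $\psi$ of $F_{D'}$. Both have nonzero weight, by the preceding paragraph. Hence $[\Gamma]^{vir}=[\Gamma_E]^{vir}\times[\Gamma']^{vir}$. If $D'=(0,1;0)$ the last term is absent, and if $D'=O$ the last two are absent.

Since $H^1(C,\mathcal O)=H^1(C',\mathcal O)$, in all cases
$$\frac{\Lambda_g(-\omega)}{e_T(N_\Gamma)}=\frac{1}{e_T(N_{\Gamma_E})}\cdot\frac{e_T(T_qX)\,\tau_{D'}(-\omega)}{e_T(N_{\Gamma'})}.$$
Applying (2.1) to the pair $(E,y)$, $(C',y)$ gives
$$\Omega(q)\,\rho^*b_D|_\Gamma=\rho^*b_{(0,0;\delta[pq])}|_{\Gamma_E}\cdot\rho^*b_{D'}|_{\Gamma'}.$$
So the residue of (2.4) is $\Omega(q)^{-1}$ times the product of
$$e_T(T_pX)\int_{[\Gamma_E]^{vir}}\frac{\rho^*b_{(0,0;\delta[pq])}}{\omega\,e_T(N_{\Gamma_E})}\qquad\text{and}\qquad e_T(T_qX)\sum_{\Gamma'}\int_{[\Gamma']^{vir}}\frac{\rho^*b_{D'}\,\tau_{D'}(-\omega)}{e_T(N_{\Gamma'})}.$$
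The first factor is $Lk_0(pq,\delta)$. The second is $A_{D'}(q)$ at $\alpha=\omega$. $\square$

Taking $D=(g,0;\delta[pq])$ with $g>0$ expresses the higher linking values as Hodge integrals:
$$Lk_g=\frac{Lk_0}{\Omega(q)}\int_{\bar M_{g,1}}\frac{\rho^*b_{(g,0;0)}|_q\;\Lambda_g(-\omega)\prod_j\Lambda_g(\lambda_j)}{\omega(\omega+\psi)},$$
where the $\lambda_j$ are the weights of $T_qX$. This is Corollary 2.10 of [12], with the factor $-1/\omega$ from $T_yE$ supplied.

We turn to the pole at $\alpha=0$. Put $z^D=\nu^g\mu^ke^{d\cdot t}$ and $a_D(p)=A_D(p)/(k!\,\Omega(p))$, so that $a_O(p)=1$. Then
$$\log\sum_Da_D(p)z^D=\sum_{D\ne O}L_D(p)z^D,\qquad L_D(p)=a_D(p)-Q_D(p),$$
where
$$Q_D(p)=\sum_{r\ge2}\frac{(-1)^r}{r}\sum_{\substack{D_1+\dots+D_r=D\\ D_1,\dots,D_r\ne O}}a_{D_1}(p)\cdots a_{D_r}(p).$$

**Lemma 2.5.** *If $d\ne0$, then $\alpha L_D(p)$ is regular at $\alpha=0$.*

Proof: Put
$$Z_p=\Big(\sum_D\overline{a_D(p)}\,e^{\alpha d\cdot\zeta}z^D\Big)\Big(\sum_Da_D(p)z^D\Big).$$
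Localizing the integrals (2.2) on $X$, we see that
$$\sum_{p\in X^T}\frac{\Omega(p)}{e_T(T_pX)}\,e^{H(p)\cdot\zeta}\,Z_p$$
has coefficients polynomial in $\alpha$. Expand at $\alpha=0$. For $j>0$, the coefficient of $z^D\alpha^{-j}$ in $Z_p$ is a polynomial in $\zeta$. Since the $H(p)$ are distinct, the series $e^{H(p)\cdot\zeta}$ are linearly independent over $K[\zeta]$. So all these polynomials vanish, and each $Z_p$ is regular at $\alpha=0$.

As $Z_p$ has constant term $1$, its logarithm is regular too. The coefficient of $z^D$ in $\log Z_p$ is $\overline{L_D(p)}\,e^{\alpha d\cdot\zeta}+L_D(p)$. Its part linear in $\zeta$ is $\alpha\,\overline{L_D(p)}\;d\cdot\zeta$, and $d\cdot\zeta\ne0$. $\square$

Write $[\ \cdot\ ]_-$ for the principal part at $\alpha=0$, and $\deg b_D$ for the top degree occurring in $b_D$. The sequence $b_D=\Lambda_g(\alpha)$ considered in [12] involves $\alpha$, so it is not literally a gluing sequence. We include it separately, with $\Omega=1$, $\deg b_D=g$, and $A_D$ defined by the same formula.

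**Theorem 2.6.** *Let $b_D$ be a gluing sequence, or let $b_D=\Lambda_g(\alpha)$. Suppose that $d\ne0$ and*
$$\langle c_1(X),d\rangle+k\ \ge\ \deg b_D+g(n-2)+2.\tag{2.5}$$
*Then for every $p\in X^T$,*
$$\alpha A_D(p)=k!\,\Omega(p)\,\big[\alpha Q_D(p)\big]_-+\sum_{pq,\ \delta\ge1}\frac{(\lambda/\delta)\,Lk_0(pq,\delta)}{\Omega(q)\,(\alpha-\lambda/\delta)}\;A_{D-\delta[pq]}(q)\Big|_{\alpha=\lambda/\delta}.\tag{2.6}$$
*Consequently, if for each $(g,k)$ the inequality (2.5) fails for only finitely many $d$, then the $A_D$ with given $(g,k)$ can be reconstructed from the linking values and finitely many degrees.*

*In particular, let $c_1(X)>0$ and $b_D=\Lambda_g(\alpha)$. Then all the $A_{(g,0;d)}$ are determined by the $Lk_0$ and the finitely many $A_{(g',0;d')}$ with $g'\le g$ and $\langle c_1(X),d'\rangle\le g'(n-1)+1$.*

Proof: Suppose first that $b_D$ is a gluing sequence. The virtual dimension of $F_D$ is
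$$(1-g)(n-3)+\langle c_1(X),d\rangle+k+1,$$
and $\tau_D(-\alpha)$ is homogeneous of degree $g-2$. So the coefficient of $\alpha^j$ in $A_D$ is a combination of classes on $X$ of codimension at most
$$\deg b_D+g(n-2)-\langle c_1(X),d\rangle-k-j.$$
By (2.5) this is negative for $j\ge-1$. Hence the rational function $\alpha A_D(p)$ vanishes at $\alpha=\infty$, and equals the sum of its principal parts. Lemma 2.5 gives the principal part at $0$, and Lemma 2.4 gives the others. This is (2.6).

For $b_D=\Lambda_g(\alpha)$, introduce a new variable $s$. The classes $\Lambda_g(s)$ form a $1$-gluing sequence over $K(s)$. For this sequence $A_D(p)$ and $L_D(p)$ are polynomials in $s$ with coefficients in $K(\alpha)$, and $Lk_0$ does not involve $s$. So the conclusions of Lemmas 2.4 and 2.5 hold for each coefficient of $s$, and therefore survive the substitution $s=\alpha$. The codimension count is unchanged, because $\Lambda_g(\alpha)$ is homogeneous of degree $g$. Thus (2.6) holds in this case too.

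Finally, the right side of (2.6) involves only those $A_{D'}$ with $g'\le g$, $k'\le k$, $d-d'$ effective or zero, and $D'\ne D$. A class on $X$ is determined by its restrictions to $X^T$. So induction recovers every $A_D$ from those for which $d=0$ or (2.5) fails. If $c_1(X)>0$, only finitely many effective classes have bounded $\langle c_1(X),d\rangle$, which gives the last assertion. $\square$

*Example.* Let $X=\mathbf P^1$ and $b_D=\Lambda_g(\alpha)$, and let $\lambda$ be the weight at $p$. Then
$$A_{(0,0;1)}(p)=\frac1{\alpha(\alpha-\lambda)},\qquad A_{(1,0;0)}(p)=\frac{1}{24}\Big(1+\frac\lambda\alpha\Big),$$
and $Q_{(1,0;1)}(p)$ is their product. Since $A_{(1,0;0)}(q)$ vanishes at $\alpha=\lambda$, formula (2.6) gives $A_{(1,0;1)}(p)=-1/(24\alpha^2)$. Using $\Lambda_1(\alpha)\Lambda_1(-\alpha)=-\alpha^2$, we recover the known value $\int\psi^2e^*[pt]=1/24$ on $M_{1,1}(1,\mathbf P^1)$.

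### 2.3. The collapsing lemma

Let $N_d$ be the projective space of $(n+1)$-tuples of binary forms of degree $d$. Consider a point $(C,f,u)$ of $M_{g,0}((d,1),\mathbf P^n\times\mathbf P^1)$. Let $f|_{C_0}$ be given by forms $\phi_0,\dots,\phi_n$ without common zero. Let $z_i\in\mathbf P^1$ be the points where other components are attached. Let $\ell_i$ be a linear form vanishing at $z_i$, and let $d_i$ be the degree of $f$ on $u^{-1}(z_i)$. The *collapse* of $(C,f,u)$ is the point
$$\Big[\phi_0\prod_i\ell_i^{d_i}:\dots:\phi_n\prod_i\ell_i^{d_i}\Big]\in N_d.$$

**Lemma 2.7.** *The collapse is induced by a $GL_2\times GL_{n+1}$-equivariant morphism*
$$\varphi:M_{g,0}((d,1),\mathbf P^n\times\mathbf P^1)\to N_d.$$

Proof: Let $(C,f,u)$ be a family over a scheme $S$ of finite type, not necessarily reduced. We work near a closed point $o$, and shrink $S=\operatorname{Spec}R$ freely. Write $u=[u_0:u_1]$.

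*Step 1. Sections of $u^*\mathcal O(r)$ are binary forms over $R$.* For $r\ge0$, consider the pullback
$$H^0(\mathbf P^1,\mathcal O(r))\otimes R\to H^0(C,u^*\mathcal O(r)).$$
The corresponding map for $C_o$ is bijective, because $C_o$ is reduced and $u$ contracts connected curves onto points of $C_0$. In particular, every section on $C_o$ extends to $C$. By cohomology and base change [7, III.12.11], the target is then locally free and commutes with restriction to $o$. So the pullback is an isomorphism near $o$.

*Step 2. Clearing denominators.* Call a section $s$ of a line bundle $L$ on $C$ *good* if it vanishes identically on no component of any fiber. Its zero scheme $Z$ is then finite and flat over $S$, of degree $r=\deg L$. Trivialize $u^*\mathcal O(1)$ on $Z$, and put
$$P_s(x_0,x_1)=\det\big(x_1u_0-x_0u_1\ \big|\ \mathcal O_Z\big).$$
This is a binary form of degree $r$ over $R$, defined up to a unit. In coordinates for which $u_0$ has no zero on $Z$, it is the homogenized characteristic polynomial of $u_1/u_0$.

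By the Cayley–Hamilton theorem, $P_s(u)$ vanishes on $Z$. So for any section $s'$ of $L$, the quotient $P_s(u)\,s'/s$ is a regular section of $u^*\mathcal O(r)$. By Step 1 it is a binary form over $R$.

On a fiber, the divisor of $P_s$ is $u_*\operatorname{div}(s)=\operatorname{div}(s|_{C_0})+\sum d_iz_i$, where now $d_i$ is the degree of $L$ on $u^{-1}(z_i)$. Hence on each fiber
$$P_s(u)\,s'/s=c\cdot s'|_{C_0}\prod_i\ell_i^{d_i},\tag{2.7}$$
with $c\ne0$ independent of $s'$.

*Step 3. If $s$ and $s'$ are good, then $P_s(u)/s$ and $P_{s'}(u)/s'$ agree up to a unit of $R$.* Let $h$ be a good section of another line bundle. The determinant is multiplicative in exact sequences, so $P_{sh}=P_sP_h$ up to a unit. Also $P_h$ is not a zero divisor, being nonzero on each fiber. So we may multiply $s$ and $s'$ by $h$, and assume that $L$ is very ample on $C_o$ and that its sections on $C_o$ extend to $C$. Comparing both $s$ and $s'$ with a general third section, we may further assume that $s'/s$ is nonconstant on every component of $C_o$.

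After shrinking $S$, every member $\sigma$ of the pencil spanned by $s$ and $s'$ is good. Apply Step 2 over the base $S\times\mathbf P^1$ of this pencil. We obtain a morphism
$$S\times\mathbf P^1\to\mathbf P\big(H^0(\mathbf P^1,\mathcal O(r))\big),\qquad\sigma\mapsto\big[P_\sigma(u)\,s'/\sigma\big].$$
By (2.7) it contracts $\{o\}\times\mathbf P^1$ to a point. So after shrinking $S$ its image lies in an affine space. Every regular function on $S\times\mathbf P^1$ comes from $S$, so the morphism factors through $S$. Comparing $\sigma=s$ with $\sigma=s'$ proves the claim.

*Step 4. The morphism.* Let $L=f^*\mathcal O(1)$, with coordinate sections $s_0,\dots,s_n$. A general linear combination $s$ of them is good near $o$. Define
$$\varphi=\big[P_s(u)\,s_0/s:\dots:P_s(u)\,s_n/s\big]:S\to N_d.$$
By (2.7) this is the collapse on every fiber. By Step 3 it does not depend on $s$. The construction commutes with base change, so these local maps glue to a morphism on the moduli stack. It also commutes with $R$-linear changes of coordinates on $\mathbf P^1$ and $\mathbf P^n$, which is the asserted equivariance. $\square$

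## References

[1] K. Behrend, *Gromov–Witten invariants in algebraic geometry*, Invent. Math. 127 (1997) 601–617.

[2] G. Bini, C. De Concini, M. Polito and C. Procesi, *On the work of Givental relative to mirror symmetry*, math.AG/9805097.

[3] P. Deligne, *La formule de dualité globale*, SGA 4, Exposé XVIII, Lecture Notes in Math. 305, Springer, 1973.

[4] A. Givental, *Equivariant Gromov–Witten invariants*, alg-geom/9603021.

[5] M. Goresky, R. Kottwitz and R. MacPherson, *Equivariant cohomology, Koszul duality, and the localization theorem*, Invent. Math. 131 (1998) 25–83.

[6] T. Graber and R. Pandharipande, *Localization of virtual classes*, Invent. Math. 135 (1999) 487–518.

[7] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[8] J. Li and G. Tian, *Virtual moduli cycles and Gromov–Witten invariants of algebraic varieties*, J. Amer. Math. Soc. 11 (1998) 119–174.

[9] B. Lian, K. Liu and S.T. Yau, *Mirror Principle I*, Asian J. Math. 1 (1997) 729–763.

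[10] B. Lian, K. Liu and S.T. Yau, *Mirror Principle II*, math.AG/9905006.

[11] B. Lian, K. Liu and S.T. Yau, *Mirror Principle III*, math.AG/9912038.

[12] B. Lian, K. Liu and S.T. Yau, *Mirror Principle IV*, math.AG/0007104.

[13] B. Lian, K. Liu and S.T. Yau, *A Survey of Mirror Principle*, math.AG/0010064.

[14] A. Okounkov, *Lectures on K-theoretic computations in enumerative geometry*, arXiv:1512.07363.

[15] R. Pandharipande, *Rational curves on hypersurfaces (after A. Givental)*, math.AG/9806133.

[16] M. Popa and M. Roth, *Stable maps and Quot schemes*, math.AG/0012221.

[17] A. Zinger, *The reduced genus one Gromov–Witten invariants of Calabi–Yau hypersurfaces*, arXiv:0705.2397.
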